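\documentclass[aps,pre,twocolumn,eqsecnum]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Shear flow of angular grains: acoustic bursts and sharp conditions for auto-acoustic compaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sheared angular sand compacts at intermediate shear rates. The shear-transformation-zone (STZ) theory reproduces this dip in volume by postulating a frictional noise that first grows quadratically with the rate and then saturates. The measured acoustic energy, however, is nearly linear in the rate. We remove both postulates by computing the noise as the fraction of contacts unlocked by overlapping acoustic bursts whose mean intensity is exactly linear in the rate. The same calculation describes tapping. If the force margins of the contacts have density proportional to $f^{\omega}$ up to a cutoff, we prove that a dip is possible if and only if $\omega>1$. We also obtain sharp thresholds on burst size and tapping intensity that hold for arbitrary burst statistics. For a single margin $f_c$, bursts weaker than $f_c^2/(2\ln 2)$ produce a dip whenever the acoustic crossover occurs at small enough inertial number, and tapping of intensity $f_c^2/4$ always removes it. Exponentially decaying bursts give the noise in closed form, with a compactivity curve close to the one previously fitted to experiment.
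\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine when the sound generated by a granular shear flow makes that flow denser. Van der Elst \textit{et al.}~\cite{elst} found that the steady-state volume of sheared angular sand passes through a minimum at intermediate shear rates. Glass beads showed no comparable dip. They attributed the effect to internally generated vibration and called it auto-acoustic compaction.

Lieou, Elbanna, Langer, and Carlson~\cite{lieou14} explained the observation within the shear-transformation-zone (STZ) theory. In their account, shear raises the compactivity, while a frictional noise $\xi$ couples it to a colder reservoir. To obtain a dip, they required $\xi$ to be quadratic at small rates and to saturate at large rates, and they interpolated with a hyperbolic tangent. They set $\xi=0$ for beads and treated tapping as a separate noise. Later work on stick-slip and localization also prescribes the frictional noise~\cite{lieou15,kothari}.

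Since then, Taylor and Brodsky~\cite{taylor17} have found that the acoustic energy in sheared sand is nearly proportional to the inertial number. We show below that a noise proportional to the rate cannot produce a dip, so $\xi$ cannot simply be that energy. DeGiuli and Wyart~\cite{degiuli} supplied another ingredient. They related acoustic noise to the fraction of sliding contacts through the distribution of distances to the Coulomb cone. This explained a non-monotonic friction law and its removal by external vibration. Their theory uses a single typical noise amplitude, and they left the non-monotonic volume as an open question.

Our proposal is to compute $\xi$ from the full statistics of an intermittent acoustic field. The idea of counting threshold crossings by a random wave field is due to Melosh~\cite{melosh}. We take the distribution of margins, and the addition of internal and external intensities, from Ref.~\cite{degiuli}. Related ideas appear in theories of self-activated flow~\cite{pouliquen} and acoustic lubrication~\cite{jia11,lieou22}. What is new here is the derivation of the STZ noise from these ingredients, and the resulting sharp conditions for the presence and absence of the dip. The model rests on three physical assumptions, stated in Sec.~III~A. The conditions follow from them and the STZ equations without further approximation.

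In Sec.~II we reduce the steady-state STZ equations to a criterion on the noise per unit strain. In Sec.~III we introduce the microscopic model and derive the thresholds, which are collected in Sec.~III~F. In Sec.~IV we compare a closed-form case with the fit of Ref.~\cite{lieou14}. Section~V discusses limitations and experimental tests.

\section{Theoretical formulation for the steady-state volume}

\subsection{STZ equations}

We use the following relations from Ref.~\cite{lieou14}. Let $q$ be the inertial number, $\chi$ the dimensionless compactivity, $\sigma$ the shear stress in units of the minimum flow stress, and $m$ the orientational bias of the STZ's. Let $\Gamma$, $\xi$, and $\rho$ be the mechanical, frictional, and tapping noise strengths. In steady state,
\begin{align}
 \Gamma\,[\hat\chi(q)-\chi]&=(\xi+\rho)(\chi-\theta),\label{eq:balance}\\
 q&=4\epsilon_0{\cal C}\,e^{-1/\chi}\,({\cal T}-m),\\
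 \Gamma&=2{\cal C}\sigma\,({\cal T}-m),\\
 m\rho&=2{\cal C}\,({\cal T}-m)(1-m\sigma),
\end{align}
where ${\cal T}=\tanh(\kappa\sigma/\chi)$. The quantities $\epsilon_0$, ${\cal C}$, $\kappa$, and the reservoir temperature $\theta$ are positive constants. The function $\hat\chi(q)$ is continuous and strictly increasing, with $\hat\chi(0)=\hat\chi_0>\theta$. As in Ref.~\cite{lieou15}, we regard $\xi$ as a function of $q$.

The volume $V$ is a continuous, strictly increasing function of $\chi$. We need no other property of it, so our results hold with or without the Ising-like misalignment term of Ref.~\cite{lieou14}.

Define $u={\cal T}-m=q\,e^{1/\chi}/(4\epsilon_0{\cal C})$. We work in the range of rates, starting at $q=0$, in which $\hat\chi(q)<1$ and $u<1$ at $\chi=\hat\chi(q)$. For the parameters of Ref.~\cite{lieou14}, this range includes all $q<0.27$.

\subsection{Compactivity and the noise per unit strain}

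Eliminating $m$ gives
\begin{equation}\label{eq:sigma}
 \tanh\frac{\kappa\sigma}{\chi}=u+\frac{1}{\sigma+\rho/(2{\cal C}u)}.
\end{equation}
As $\sigma$ increases, the left side rises from $0$ to $1$ and the right side falls to $u$. There is therefore exactly one positive root $\sigma(q,\chi)$ for $u<1$, and none for $u\ge1$. The root increases with $q$, because the right side increases with $u$, and it diverges as $u\to1$.

In terms of $\Gamma=q\sigma e^{1/\chi}/(2\epsilon_0)$, the same equation reads
\begin{equation}
 \tanh\left(\frac{2\epsilon_0\kappa\Gamma}{q}\,\frac{e^{-1/\chi}}{\chi}\right)=u\left(1+\frac{2{\cal C}}{\Gamma+\rho}\right).
\end{equation}
For $\chi<1$, raising either $\chi$ or $\Gamma$ raises the left side and lowers the right side. Hence $\Gamma$ decreases with $\chi$ at fixed $q$.

Now write Eq.~\eqref{eq:balance} as
\begin{equation}\label{eq:M}
 M(q,\chi)\equiv\frac{\sigma e^{1/\chi}}{2\epsilon_0}\,\frac{\hat\chi(q)-\chi}{\chi-\theta}=h(q),
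\end{equation}
where $h(q)=(\xi+\rho)/q$ is the noise per unit strain. We set $M=\infty$ where $u\ge1$. For $\theta<\chi<\hat\chi(q)$, we have shown that $M$, where finite, is strictly increasing in $q$ and strictly decreasing in $\chi$. It falls continuously from $\infty$ to $0$ as $\chi$ crosses this interval. Thus every $h>0$ determines a unique steady state $\chi^{\rm ss}(q)$.

Suppose that $q<q'$ and $h(q')\le h(q)$. Then $M(q',\chi^{\rm ss}(q))>h(q)\ge h(q')$, so $\chi^{\rm ss}(q')>\chi^{\rm ss}(q)$. That is,
\begin{equation}\label{eq:mono}
 h\ \text{nonincreasing}\ \Longrightarrow\ V\ \text{strictly increasing}.
\end{equation}
In particular, $\xi\propto q$ never gives a dip, with or without tapping.

For the converse direction, take $\rho=0$. As $q\to0$, $\sigma$ decreases to the root $\sigma_y(\chi)$ of $\sigma_y\tanh(\kappa\sigma_y/\chi)=1$, uniformly on $[\theta,\hat\chi_0]$. Thus $M$ decreases to
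\begin{equation}
 M_0(\chi)=\frac{\sigma_y e^{1/\chi}}{2\epsilon_0}\,\frac{\hat\chi_0-\chi}{\chi-\theta}.
\end{equation}
The first factor is a limit of decreasing functions of $\chi$. Hence $M_0$ falls strictly and continuously from $\infty$ to $0$, and it has a decreasing inverse $\Phi$. Since $M>M_0$,
\begin{equation}\label{eq:lower}
 \chi^{\rm ss}(q)>\Phi(h(q)).
\end{equation}
If $q\to0$ and $h\to h_0\in(0,\infty)$, then $M-h$ eventually has the sign of $M_0-h_0$ at any fixed $\chi\in(\theta,\hat\chi_0)$ other than $\Phi(h_0)$. Therefore
\begin{equation}\label{eq:limit}
 \chi^{\rm ss}\to\chi_s\equiv\Phi(h_0).
\end{equation}

The volume at rate $q$ lies below its quasistatic value precisely when $h(q)>M(q,\chi_s)$. Dividing by $h_0=M_0(\chi_s)$, we obtain the necessary and sufficient condition
\begin{equation}\label{eq:criterion}
 \frac{h(q)}{h_0}>\frac{\sigma(q,\chi_s)}{\sigma_y(\chi_s)}\;\frac{\hat\chi(q)-\chi_s}{\hat\chi_0-\chi_s}.
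\end{equation}
The right side exceeds $1$. It tends to $1$ as $q\to0$, uniformly for $h_0$ bounded away from zero.

\section{Microscopic model of the noise}

\subsection{Acoustic bursts and contact unlocking}

Our first assumption is that plastic events emit acoustic bursts as a Poisson process. The rate is proportional to $q$, and the statistics of an individual burst do not depend on $q$. A correlated avalanche counts as one burst. Sizes, pulse shapes, and attenuation are arbitrary, provided that the mean intensity is finite.

At a given contact and instant, let $y_i$ be the mean-square force amplitude due to burst $i$. The total intensity $E=\sum_i y_i$ has the mean
\begin{equation}
 \bar E=\alpha q,
\end{equation}
where $\alpha$ is a constant, in line with Ref.~\cite{taylor17}. The $y_i$ form a Poisson process on $(0,\infty)$. We write their mean number in $dy$ as $\bar E\,\Pi(dy)/y$. Then $\Pi$ is a probability distribution, independent of $q$, which gives the share of the mean intensity carried by contributions of size $y$. The Poisson law gives
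\begin{equation}\label{eq:laplace}
 \langle e^{-kE}\rangle=\exp\left[-\bar E\int\frac{1-e^{-ky}}{y}\,\Pi(dy)\right].
\end{equation}

Our second assumption is that the waves are diffuse, as is multiply scattered sound in granular packings~\cite{jia04}. Given the $y_i$, the complex force amplitudes are independent circular Gaussian variables. Tapping adds one more such amplitude, of intensity $E_0$. The squared modulus of the total amplitude is then exponentially distributed with mean $E_0+E$.

Our third assumption is that each locked contact has a force margin $f>0$, and is unlocked while the amplitude exceeds $f$. Unlocked contacts let the packing relax, so we take $\xi+\rho$ to be a constant $\xi_0$ times their fraction. The margins are independent of the wave field and of $q$. We denote their density by $P(f)$, when it exists, and the cumulative distribution of $w=f^2$ by $F(w)$.

At total intensity $W$, the unlocked fraction is
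\begin{equation}\label{eq:r}
 r(W)=\int e^{-w/W}dF(w)=\int_0^\infty e^{-t}F(Wt)\,dt .
\end{equation}
This function rises continuously from $0$ to $1$, and it is smooth with $r'>0$ for $W>0$. The two noise strengths are
\begin{equation}\label{eq:noise}
 \xi+\rho=\xi_0\,\langle r(E_0+E)\rangle,\qquad \rho=\xi_0\,r(E_0).
\end{equation}
Saturation is now automatic. As $\bar E\to\infty$, $E$ diverges by the law of large numbers, and $\xi+\rho\to\xi_0$.

\subsection{Averaging over bursts}

The noise per unit strain is $h(q)=\lambda H(\alpha q)$, where $\lambda=\xi_0\alpha$ and
\begin{equation}
 H(\bar E)=\frac{\langle r(E_0+E)\rangle}{\bar E}.
\end{equation}
We compare $H$ with its value in the absence of fluctuations,
\begin{equation}
 g(E)=\frac{r(E_0+E)}{E}.
\end{equation}

Let $Y$ have distribution $\Pi$ and be independent of $E$. Differentiating Eq.~\eqref{eq:laplace} gives $\langle Ee^{-kE}\rangle=\bar E\langle e^{-k(E+Y)}\rangle$. By uniqueness of Laplace transforms,
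\begin{equation}\label{eq:bias}
 \langle E\,\psi(E)\rangle=\bar E\,\langle\psi(E+Y)\rangle
\end{equation}
for every nonnegative or bounded $\psi$. This is Steutel's size-bias identity~\cite{arratia}. Separating the event $E=0$, we find
\begin{equation}\label{eq:H}
 H(\bar E)=\langle g(E+Y)\rangle+r(E_0)\,\frac{{\rm Prob}(E=0)}{\bar E}.
\end{equation}

Raising $\bar E$ amounts to adding independent bursts, which can only increase $E$. If $g$ is nonincreasing, both terms in Eq.~\eqref{eq:H} are therefore nonincreasing. By Eq.~\eqref{eq:mono},
\begin{equation}\label{eq:nogo}
 g\ \text{nonincreasing}\ \Longrightarrow\ V\ \text{strictly increasing},
\end{equation}
for all $\Pi$, $\alpha$, and $\xi_0$.

If all contributions are at most $y_{\max}$, the variance of $E$ is $\bar E\langle Y\rangle\le\bar E\,y_{\max}$. Since $r$ is bounded and continuous, Chebyshev's inequality gives
\begin{equation}\label{eq:small}
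 H(\bar E)\to g(\bar E)\quad\text{as }y_{\max}\to0,
\end{equation}
at fixed $\bar E>0$ and uniformly in $\Pi$.

Next suppose that $E_0=0$ and that $g$ is bounded. As $\bar E\to0$, $H$ tends to $H(0)\equiv\langle g(Y)\rangle>0$. Assume that
\begin{equation}\label{eq:dip}
 H(\bar E_1)>H(0)\quad\text{for some }\bar E_1 .
\end{equation}
At $q=\bar E_1/\alpha$, the left side of Eq.~\eqref{eq:criterion} is a fixed number greater than $1$. The right side tends to $1$ as $\alpha\to\infty$, with either $\xi_0$ or $\lambda$ held fixed. The volume at this rate is then below its quasistatic value.

On the other hand, $H(\bar E)\le1/\bar E$. At $\bar E_2=1/H(0)$, which exceeds $\bar E_1$, we thus have $H\le H(0)$. By Eq.~\eqref{eq:lower}, the volume there is above its quasistatic value. So Eq.~\eqref{eq:dip} implies compaction followed by dilation for all sufficiently large $\alpha$. We call this a \emph{dip at large $\alpha$}.

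Physically, large $\alpha$ means that the sound begins to unlock contacts at small inertial number, before inertial dilation dominates. At fixed $\lambda$, Eq.~\eqref{eq:limit} gives the limiting curve
\begin{equation}\label{eq:master}
 \lim_{\alpha\to\infty}\chi^{\rm ss}(\bar E/\alpha)=\Phi\bigl(\lambda H(\bar E)\bigr).
\end{equation}

\subsection{Margin distribution and critical exponent}

From Eq.~\eqref{eq:r},
\begin{equation}\label{eq:ratio}
 \frac{r(W)}{W}=\int_0^\infty t\,e^{-t}\,\frac{F(Wt)}{Wt}\,dt .
\end{equation}
Suppose that $F(w)/w$ is nonincreasing. Then so is $r(W)/W$. So also is $g(E)=(1+E_0/E)\,r(W)/W$, where $W=E_0+E$. By Eq.~\eqref{eq:nogo}, the volume increases for every choice of bursts and tapping. This applies whenever $P(f)/f$ is nonincreasing, because $F'(w)=P(f)/(2f)$ and $F$ is then concave.

Suppose instead that $F(w)/w\to0$ as $w\to0$, and let $E_0=0$. Then $F(w)/w$ is bounded. By Eq.~\eqref{eq:ratio} and dominated convergence, $g$ is bounded and vanishes at $0$ and at $\infty$. As $y_{\max}\to0$,
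\begin{equation}
 H(0)\le\sup_{y\le y_{\max}}g(y)\to0,
\end{equation}
whereas $H(\bar E_1)\to g(\bar E_1)>0$ at any fixed $\bar E_1$. Thus Eq.~\eqref{eq:dip} holds for all sufficiently small bursts.

For $P(f)\propto f^\omega$ on $0<f<f_c$, with $\omega>-1$,
\begin{equation}\label{eq:power}
 F(w)=\min\left\{1,\,(w/f_c^2)^{(1+\omega)/2}\right\}.
\end{equation}
The first case covers $\omega\le1$ and the second covers $\omega>1$. The critical exponent is therefore exactly $1$. In the small-burst limit, $\xi\propto q^{(1+\omega)/2}$ at small rates. The quadratic law postulated in Ref.~\cite{lieou14} corresponds to the particular value $\omega=3$.

\subsection{Thresholds for burst size and tapping}

Call a bounded function $\varphi\ge0$ on $(0,\infty)$ \emph{single-peaked} if it is first nondecreasing and then nonincreasing, vanishes at both ends, and is positive on some interval. From now on we assume that $F(w)/w$ is single-peaked. This includes Eq.~\eqref{eq:power} with $\omega>1$. It also includes a single margin $f_c$, for which $r(W)=e^{-f_c^2/W}$.

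We need an instance of the variation-diminishing property~\cite{karlin}, which can be proved directly. Let $G(z)$ be the average of a single-peaked $\varphi$ with weight proportional to $e^{zb(w)}\mu(w)\,dw$. Here $\mu>0$, $b$ is strictly increasing, and $z$ ranges over an open interval on which the weight is integrable.

At a stationary point where $G=c$, both $\varphi-c$ and $(\varphi-c)\,b$ have zero average. The set where $\varphi>c$ is an interval with endpoints $0<w_1<w_2<\infty$. Hence, at that point,
\begin{align}
 G''&=\langle(\varphi-c)\,b^2\rangle\nonumber\\
 &=\langle(\varphi-c)[b-b(w_1)][b-b(w_2)]\rangle<0,\label{eq:peak}
\end{align}
since the last integrand is negative inside the interval and nonpositive outside. Every stationary point is a strict maximum, so there is at most one.

Take $E_0=0$. Equation~\eqref{eq:ratio} expresses $g(E)$ as such an average, with $\varphi=F(w)/w$, $b=\mu=w$, and $z=-1/E$. Since $g$ vanishes at both ends, there is an $E_*$ with $g'>0$ below it and $g'<0$ above it.

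\textit{Burst size.} The difference $g(2y)-g(y)$ is positive for $y\le E_*/2$, negative for $y\ge E_*$, and strictly decreasing in between. It has a unique zero $y_*\in(E_*/2,E_*)$, determined by
\begin{equation}\label{eq:ystar}
 r(2y_*)=2\,r(y_*).
\end{equation}

Define $D(y,E)=[g(y+E)-g(y)]/E$. We have $g'\ge0$ below $E_*$ and $g'\ge-r/E^2$ everywhere, so $D\ge-1/E_*^2$. Applying Eq.~\eqref{eq:bias} to Eq.~\eqref{eq:H} gives
\begin{equation}
 \frac{H(\bar E)-H(0)}{\bar E}=\langle D(Y,E+Y')\rangle,
\end{equation}
where $Y'$ is an independent copy of $Y$. As $\bar E\to0$, $E\to0$ in probability. By Fatou's lemma, the lower limit of the right side is at least $\langle D(Y,Y')\rangle$. Symmetrizing in $Y$ and $Y'$,
\begin{equation}\label{eq:pair}
 \langle D(Y,Y')\rangle=\left\langle\frac{r(Y+Y')-r(Y)-r(Y')}{2\,YY'}\right\rangle .
\end{equation}
This expression identifies the mechanism. Compaction sets in when two overlapping bursts unlock more contacts than the same two bursts arriving separately.

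Let $y'\le y<y_*$. Then $y<y+y'\le2y$ and $g(2y)>g(y)$. The single peak of $g$ implies $g(y+y')>g(y)\ge g(y')$, and hence $r(y+y')>r(y)+r(y')$. If all contributions are smaller than $y_*$, Eq.~\eqref{eq:pair} is therefore positive and Eq.~\eqref{eq:dip} holds.

The constant $y_*$ cannot be increased. Consider rectangular bursts of a single intensity $y\ge y_*$. Then $H=\langle g((N+1)y)\rangle$, where $N$ is Poisson with mean $\bar E/y$. Since $g(y)\ge g(2y)>g(3y)>\cdots$, $H$ is nonincreasing and the volume increases.

\textit{Depth.} Without tapping, Eq.~\eqref{eq:H} gives $H\le g(E_*)$. By Eq.~\eqref{eq:lower},
\begin{equation}\label{eq:depth}
 \chi^{\rm ss}>\Phi\bigl(\lambda\,r(E_*)/E_*\bigr).
\end{equation}
Equations~\eqref{eq:small} and \eqref{eq:master} show that this bound is approached at $\bar E=E_*$, for small bursts and large $\alpha$.

\textit{Tapping.} For $E_0>0$ and $W=E_0+E$, the derivative $g'(E)$ has the sign of $W-r(W)/r'(W)-E_0$. Define
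\begin{equation}\label{eq:Et}
 E_t=\sup_{W>0}\left[W-\frac{r(W)}{r'(W)}\right].
\end{equation}
The bracket is positive exactly for $W<E_*$, so $0<E_t\le E_*$. If $E_0\ge E_t$, then $g$ is nonincreasing, and Eq.~\eqref{eq:nogo} excludes a dip for all bursts and couplings.

No smaller constant has this property. If $0<E_0<E_t$, then $g$ increases on some interval. By Eq.~\eqref{eq:small}, sufficiently small bursts give $H(\bar E_1)<H(\bar E_2)$ for some $\bar E_1<\bar E_2$. Let $\lambda\to0$, and let $\alpha\to\infty$ fast enough that $\hat\chi(\bar E_2/\alpha)-\hat\chi_0=o(\lambda)$. At the rates $q_j=\bar E_j/\alpha$, we have $u\to0$ and
\begin{equation}
 \frac{\rho}{2{\cal C}u}=\frac{2\epsilon_0e^{-1/\chi}\,\lambda\,r(E_0)}{\bar E_j}\to0,
\end{equation}
uniformly for $\theta\le\chi\le1$. Thus $\sigma\to\sigma_y$ in Eq.~\eqref{eq:sigma}, and Eq.~\eqref{eq:M} gives
\begin{equation}
 \chi^{\rm ss}(q_j)=\hat\chi_0-c_0\,\lambda H(\bar E_j)+o(\lambda),
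\end{equation}
with $c_0=2\epsilon_0e^{-1/\hat\chi_0}(\hat\chi_0-\theta)/\sigma_y(\hat\chi_0)>0$. Consequently $V(q_2)<V(q_1)$ for small $\lambda$.

\subsection{Exponentially decaying bursts}

One natural case with unbounded burst sizes can be solved completely. Take $E_0=0$. Let bursts reach a contact at a rate $n\propto q$ and decay as $e^{-t/t_r}$. Let their peak intensities be exponentially distributed with mean $\bar y$. Define the overlap number $\nu=nt_r\equiv q/q_a$.

A burst whose peak exceeds $y$ spends a time $t_r\,dy/y$ in $dy$. The mean number of contributions in $dy$ is therefore $\nu e^{-y/\bar y}dy/y$. It follows that $\bar E=\nu\bar y$ and that $\Pi$ is exponential with mean $\bar y$. Equation~\eqref{eq:laplace} becomes $(1+k\bar y)^{-\nu}$, so $E$ has a gamma distribution. The force amplitude then follows the $K$ distribution of Jakeman and Pusey~\cite{jakeman}.

The sum $E+Y$ has a gamma distribution of shape $\nu+1$. Hence
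\begin{equation}\label{eq:Hgamma}
 H=\frac{1}{\nu!}\int_0^\infty g(\bar y t)\,t^{\nu}e^{-t}\,dt,
\end{equation}
where $\nu!$ denotes Euler's gamma function at $\nu+1$. This formula is meaningful for all $\nu>-1$. It vanishes as $\nu\to-1$ and as $\nu\to\infty$, because the weight moves to $0$ and to $\infty$, respectively.

Equation~\eqref{eq:peak} applies with $\varphi=g(\bar yt)$, $b=\ln t$, $\mu=e^{-t}$, and $z=\nu$. Thus $H$ has exactly one stationary point, which is a maximum. It lies at positive $\nu$ if and only if
\begin{equation}\label{eq:iff}
 \left.\frac{dH}{d\nu}\right|_{0}=\int_0^\infty g(\bar y t)\,(\ln t+\gamma_E)\,e^{-t}\,dt>0,
\end{equation}
where $\gamma_E$ is Euler's constant. When this holds, there is a dip at large $\alpha$, and the limiting curve~\eqref{eq:master} has exactly one minimum. When it fails, the volume increases for all $\alpha$ and $\xi_0$.

For a single margin, set $x=f_c^2/\bar y$. The standard integral $\int_0^\infty t^{\nu-1}e^{-t-x/t}dt=2x^{\nu/2}K_\nu(2\sqrt x)$ gives
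\begin{equation}\label{eq:closed}
 \xi(q)=\xi_0\,\frac{2\nu\,x^{\nu/2}K_\nu(2\sqrt x)}{\nu!},\qquad \nu=\frac{q}{q_a}.
\end{equation}
The modified Bessel function $K_\nu$ is even in $\nu$, so $d\ln H/d\nu=\frac12\ln x+\gamma_E$ at $\nu=0$. Condition~\eqref{eq:iff} becomes
\begin{equation}\label{eq:euler}
 \bar y<e^{2\gamma_E}f_c^2\approx3.17\,f_c^2 .
\end{equation}

\subsection{Summary: conditions for auto-acoustic compaction}

With a mean acoustic intensity exactly linear in the shear rate, we have established the following.

\begin{enumerate}
\item If $F(w)/w$ is nonincreasing, the volume increases with rate for all bursts and all tapping. If $F(w)/w\to0$ as $w\to0$, small bursts give an untapped dip at large $\alpha$. For power-law margins, a dip is possible if and only if $\omega>1$.

\item If $F(w)/w$ is single-peaked, every population of bursts weaker than $y_*$ gives an untapped dip at large $\alpha$. Its depth is limited by Eq.~\eqref{eq:depth}. Tapping with $E_0\ge E_t$ always removes the dip. None of these three bounds can be improved uniformly over the bursts and couplings. For a single margin,
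\begin{equation}
 y_*=\frac{f_c^2}{2\ln2},\qquad E_*=f_c^2,\qquad E_t=\frac{f_c^2}{4}.
\end{equation}

\item For the exponentially decaying bursts of Sec.~III~E, Eq.~\eqref{eq:iff} is necessary for an untapped dip, and it is sufficient at large $\alpha$. For a single margin, it reduces to Eq.~\eqref{eq:euler}, and the noise is given by Eq.~\eqref{eq:closed}.
\end{enumerate}

\section{Comparison with the fit to the experiments of van der Elst et al.}

We now check that the derived noise gives a dip of realistic size at realistic rates. Reference~\cite{lieou14} fitted the data for untapped sand with $\xi=1.2\tanh(20\,\Gamma^2)$, $\epsilon_0=1.5$, ${\cal C}=1$, $\kappa=1.2$, $\theta=0.2$, and
\begin{equation}
 \ln\frac{2}{q}=\frac{2}{\hat\chi}+\frac{0.02}{\hat\chi-0.3}\,e^{-100(\hat\chi-0.3)}.
\end{equation}
We keep all of these choices except the noise. For that we use Eq.~\eqref{eq:closed} with $\xi_0=2$, $x=25$, and $q_a=4\times10^{-4}$.

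For the states in Table~\ref{tab:compare}, $1-{\cal T}<10^{-3}$. To the accuracy shown, Eq.~\eqref{eq:M} is therefore
\begin{equation}\label{eq:hand}
 \frac{\hat\chi-\chi}{\chi-0.2}=\xi\left(\frac{3e^{-1/\chi}}{q}-\frac12\right).
\end{equation}
The entries were evaluated by hand and can be checked by substitution. For this purpose, note that $R_\nu=\xi/\xi_0$ obeys
\begin{equation}
 R_{\nu+1}=R_\nu+\frac{x\,R_{\nu-1}}{\nu(\nu-1)},
\end{equation}
with $R_{1/2}=e^{-10}$ and $R_{3/2}=11\,e^{-10}$. For the last two rows, $R_\nu\approx e^{-x/(\nu-1)}$ is adequate.

\begin{table}[t]
\caption{\label{tab:compare}Frictional noise and steady-state compactivity without tapping, from the postulated noise of Ref.~\cite{lieou14} and from the derived noise.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{Postulated} & \multicolumn{2}{c}{Derived}\\
$q$ & $\hat\chi$ & $\xi$ & $\chi^{\rm ss}$ & $\xi$ & $\chi^{\rm ss}$\\
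\hline
$0^+$ & 0.300 & 0 & 0.300 & 0 & 0.298\\
0.001 & 0.308 & 0.0030 & 0.285 & 0.0040 & 0.281\\
0.003 & 0.317 & 0.075 & 0.250 & 0.089 & 0.247\\
0.005 & 0.335 & 0.37 & 0.234 & 0.27 & 0.240\\
0.01 & 0.377 & 1.06 & 0.235 & 0.72 & 0.243\\
0.03 & 0.476 & 1.20 & 0.276 & 1.43 & 0.271\\
0.1 & 0.668 & 1.20 & 0.368 & 1.81 & 0.348\\
\end{tabular}
\end{ruledtabular}
\end{table}

Both noises lower the compactivity by about $0.06$, in the same range of rates. At the tabulated rates up to $q=0.03$, the two results differ by less than $0.01$. At $q=0.1$ they differ by $0.02$.

This is a comparison with the earlier fitted curve, not a new fit to the raw data, and we have not compared the tapped curves. Our three parameters were chosen to resemble the earlier curve, whose noise has two. One of ours, $q_a$, can be measured independently from the sound alone, as described below.

\section{Concluding remarks}

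We have shown that auto-acoustic compaction requires neither a quadratic nor a saturating acoustic energy. At small rates, bursts arrive separately and the noise per unit strain is constant. At intermediate rates, overlapping bursts unlock contacts that a single burst would rarely move, and the material compacts. At large rates, nearly all contacts are unlocked, the noise per unit strain falls, and the material dilates.

The theory also offers a reason for the difference between beads and sand that does not require beads to be silent. For frictional disks, DeGiuli and Wyart found $\omega\approx-1/3$ at small margins~\cite{degiuli}, far below the critical value $1$. If $P(f)/f$ is nonincreasing over the whole range for round grains, they cannot show a dip in this model. Conversely, the observed dip requires $P(f)/f$ to increase somewhere for angular sand, as it would if interlocking depleted the small margins. This is a prediction; we have not derived $P(f)$ from grain shape. Contact statistics from simulations of angular grains could confirm or refute it.

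Two laboratory tests also suggest themselves. First, let ${\cal A}$ be the complex force amplitude at a contact. Without tapping,
\begin{equation}
 \frac{\langle|{\cal A}|^4\rangle}{\langle|{\cal A}|^2\rangle^2}=\frac{2\langle E^2\rangle}{\bar E^2}=2\left(1+\frac{\langle Y\rangle}{\alpha q}\right).
\end{equation}
For the bursts of Sec.~III~E, this equals $2(1+q_a/q)$. A grain-sized sensor could therefore test the Poisson assumption and measure $q_a$. Second, one could raise the tapping intensity until the dip disappears. For a single margin, it must be gone once the root-mean-square tapping force reaches $f_c/2$. At that level, tapping alone unlocks only a fraction $e^{-4}\approx1.8\%$ of the contacts.

Our conclusions depend on the assumptions of Sec.~III~A. In particular, the margins and burst sizes are held independent of rate, whereas the disk simulations of Ref.~\cite{degiuli} show a superlinear noise that reshapes the smallest margins. Such feedback could shift the thresholds. Like Ref.~\cite{lieou14}, we have also treated a uniform layer, while later imaging places the compaction beneath the fastest-shearing zone~\cite{taylor20}. Allowing $\bar E$ and $\Pi$ to vary with depth is the natural next step.

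\end{document}
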